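\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\rmm}{{\mathbb R^m}}
\newcommand{\bb}{\mathbb B}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathcal H}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\allowdisplaybreaks

\begin{document}
\sloppy
\title[Exact Hausdorff measure of operator-self-similar fields]{The exact Hausdorff measure of\\ multivariate operator-self-similar Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
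Let $X$ be an $\rmm$-valued Gaussian random field on $\rd$ with stationary increments which is operator-self-similar with exponents $E$ and $D$. S\"onmez computed the Hausdorff dimension of its range and graph. We determine the exact Hausdorff measure function of both sets, including all critical cases, whenever no nonzero linear functional of $X$ has a purely singular spectral measure. This covers all the proper moving average and harmonizable Gaussian fields of Li and Xiao, and an example shows that the condition cannot be dropped. Unlike the dimension, the measure function depends on the Jordan blocks of $E$ and $D$. For harmonizable fields we show that the Hausdorff measure is a constant multiple of the occupation measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\in\rr^{d\times d}$ and $D\in\rr^{m\times m}$ be matrices whose eigenvalues have positive real parts. Following Li and Xiao \cite{LiXiao}, an $\rmm$-valued random field $X$ on $\rd$ is called $(E,D)$-operator-self-similar if
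\begin{equation}\label{OSS}
\{X(r^Et):t\in\rd\}\eqd\{r^DX(t):t\in\rd\}\quad\text{for all } r>0 .
\end{equation}
Examples are the operator fractional Brownian motions of Mason and Xiao \cite{MasonXiao} and the operator scaling fields of Bierm\'e, Meerschaert and Scheffler \cite{BMS}. For proper Gaussian fields with stationary increments, S\"onmez \cite[Theorem 4.1]{Sonmez} expressed the Hausdorff dimension of the range and of the graph over $[0,1]^d$ through the real parts of the eigenvalues of $E$ and $D$. He treated harmonizable stable fields in \cite{Sonmez2}, and Kern and S\"onmez \cite{KS} related these formulas to the singular value function.

A finer problem is to find an exact Hausdorff measure function, that is, a function $h$ for which the Hausdorff measure $\hh^h$ of the set is almost surely positive and finite. Throughout we write
$$L=\log(1/\rho),\qquad L_2=\log L,\qquad L_3=\log L_2 .$$
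For the range of Brownian motion the answer is $\rho^2L_2$ if $m\ge3$ \cite{CT} and $\rho^2LL_3$ if $m=2$ \cite{Ray,Taylor}. L\'evy processes with operator scaling are studied in \cite{PT,KW}. For fractional Brownian motion of index $H$ with $d<Hm$, Talagrand \cite{T95} obtained $\rho^{d/H}L_2$ for the range, and Xiao \cite{XiaoGraph} treated the graph for $d\neq Hm$. The result on the range was extended to fields which are anisotropic in time by Luan and Xiao \cite{LuanXiao}, and in time and space by Ni and Chen \cite{NiChen}; see also Lee \cite{Lee}. These Gaussian results assume independent components and some form of strong local nondeterminism. In the critical case $d=Hm$, Talagrand \cite{T98} proved that the range has finite measure for $\rho^mLL_3$. Hakiki, Lee and Xiao \cite{HLX} recently extended this upper bound to variances with a logarithmic factor. We are not aware of a matching lower bound beyond planar Brownian motion.

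In this paper we find the exact Hausdorff measure function of the range and the graph for all exponents considered in \cite{Sonmez}. It has the form
$$h(\rho)=\rho^sL^{-\kappa}\times\big(LL_3,\quad L_2^2,\quad L_2^{\Lambda/Q}\quad\text{or}\quad L_2\big),$$
where $s$ is the dimension found in \cite{Sonmez} and $\kappa$ is read off from the Jordan forms of the exponents. We assume neither independent components nor local nondeterminism. Our only additional assumption is that the spectral measure of $\langle v,X\rangle$ is not purely singular for any $v\ne0$, and we show that the result is false without it. As a special case we obtain the lower bound that matches Talagrand's critical upper bound. For harmonizable fields we prove moreover that the Hausdorff measure of the image of a Borel set is a constant multiple of its Lebesgue measure.

The main new tool is a lower bound for covariance determinants, which takes the place of strong local nondeterminism. It is proved by counting small eigenvalues and averaging along the orbits of $r^E$. The critical lower bound rests in addition on the covering argument behind the maximal inequality of Hardy and Littlewood. For the upper bound we follow the scheme of Talagrand \cite{T95,T98}, which is also used in \cite{HLX}: moments of sojourn times are estimated on tree-like configurations, independence comes from frequency bands, and the path is covered in three stages. To adapt it to operator scaling we cover by ellipsoids, which are cut into balls only at the end.

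Section 2 recalls the spectral representation and verifies our assumption for the fields of \cite{LiXiao}. Section 3 deals with polar coordinates and singular values. The main results are stated and proved in Section 4. Three auxiliary lemmas are proved in the Appendix.

\section{Moving average, harmonizable and spectral representation}

From now on $X$ is a stochastically continuous Gaussian field with stationary increments which satisfies \eqref{OSS} and is proper, i.e.\ $\cov X(t)$ is invertible for $t\ne0$. As in \cite{Sonmez}, the real parts $\lambda_i$ and $a_i$ of the eigenvalues of $D$ and $E$ satisfy
\begin{equation}\label{realparts}
0<\lambda_1\le\ldots\le\lambda_m<1<a_1\le\ldots\le a_d .
\end{equation}
This is the condition $\lambda_m<a_1$ after dividing both exponents by a suitable number. We put $q=\trace E$ and $\Lambda=\trace D$. The closed unit ball is denoted by $\bb$, Lebesgue measure by $|\cdot|$ and the norm of $L^k(\pp)$ by $\|\cdot\|_k$. The letters $c,C$ stand for positive finite constants which may change from line to line, and $\asymp$ means that the ratio lies between two such constants.

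By \eqref{OSS} and \eqref{realparts}, $X(0)=0$, and $\ee\|X(t)\|^2$ is $O(\|t\|^c)$ at zero and $o(\|t\|^2)$ at infinity. Hence $X$ is centered and has a continuous version, which we use. Moreover, there is no linear term in the spectral representation \cite{Yaglom}:
$$\ee[X(t)X(t')^*]=\int_{\rd\setminus\{0\}}(e^{i\langle t,\xi\rangle}-1)(e^{-i\langle t',\xi\rangle}-1)\,F(d\xi).$$
Here $F$ is a unique measure with nonnegative definite Hermitian values, such that $F(-A)=\overline{F(A)}$ and $\int\min\{1,\|\xi\|^2\}\trace F(d\xi)<\infty$. Let $f$ be the density of the absolutely continuous part of $F$. Our assumption is
\begin{equation}\label{N}\tag{N}
\int_\rd v^*f(\xi)v\,d\xi>0\quad\text{for every }v\in\rmm\setminus\{0\}.
\end{equation}
Since $X$ is proper, \eqref{N} holds whenever $F$ is absolutely continuous. In one result we use the stronger condition
\begin{equation}\label{S}\tag{S}
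f(\xi)\ge c\,(1+\|\xi\|)^{-k_0}I\quad\text{for some $k_0>0$ and almost all }\xi .
\end{equation}

The two families constructed in \cite[Theorems 2.5 and 2.6]{LiXiao} are
\begin{align*}
X_\phi(t)&=\int_\rd\big[\phi(t-y)^{D-qI/2}-\phi(-y)^{D-qI/2}\big]M_2(dy),\\
X_\psi(t)&=\operatorname{Re}\int_\rd(e^{i\langle t,y\rangle}-1)\,\psi(y)^{-D-qI/2}\,W_2(dy).
\end{align*}
Here $M_2$ and $W_2$ are Gaussian white noises, $\phi$ is an admissible $E$-homogeneous function, and $\psi$ is continuous, $E^*$-homogeneous and positive off the origin. The spectral density of the harmonizable field $X_\psi$ is comparable to $\psi^{-q}\psi^{-D}\psi^{-D^*}$, so that \eqref{S} holds. For the moving average field, $X_\phi(\cdot+t)-X_\phi(\cdot)$ is a stationary moving average with a square integrable kernel. Thus its spectral measure $|e^{i\langle t,\xi\rangle}-1|^2F(d\xi)$ is absolutely continuous for every $t$, and so is $F$. Consequently every proper field $X_\phi$ satisfies \eqref{N}.

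We use \eqref{N} in the following form. For large $M$, let $A$ be the set where $\|\xi\|\le M$ and $\|f(\xi)\|\le M$. Then the real matrix function
$$B(t)=\int_Ae^{i\langle t,\xi\rangle}f(\xi)\,d\xi$$
is square integrable, has a compactly supported Fourier transform, and satisfies $B(0)\ge2\beta I$ for some $\beta>0$. Further,
\begin{equation}\label{domination}
\var\sum_j\langle w_j,X(t_j)\rangle\ge\sum_{i,j}\langle w_i,B(t_i-t_j)w_j\rangle\qquad\text{if }\sum_jw_j=0 .
\end{equation}

\section{Polar coordinates and singular values}

A linear change of coordinates in $\rd$ or $\rmm$ preserves \eqref{N} and \eqref{S}, and changes the Lebesgue and Hausdorff measures below by bounded factors. We may therefore take $E$ and $D$ in real canonical form, with small nilpotent parts. Then the spectral subspaces are orthogonal, and there are $0<\lambda_-<\lambda_+<1<a_+$ with
$$\|t\|^2\le\langle Et,t\rangle\le a_+\|t\|^2,\qquad\lambda_-\|x\|^2\le\langle Dx,x\rangle\le\lambda_+\|x\|^2 .$$
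For $0<r\le1$ it follows that
\begin{equation}\label{norms}
r^{a_+}\|t\|\le\|r^Et\|\le r\|t\|,\qquad r^{\lambda_+}\|x\|\le\|r^Dx\|\le r^{\lambda_-}\|x\|,
\end{equation}
and likewise for the adjoints. In particular the ellipsoids $r^E\bb$ and the matrices $r^Dr^{D^*}$ increase with $r>0$.

Define $\tau(0)=0$ and $\|\tau(t)^{-E}t\|=1$ for $t\neq 0$. This is a version of the radial part used in \cite{BMS,Sonmez}. We have $\tau(r^Et)=r\tau(t)$, and $\{\tau\le r\}=r^E\bb$ has volume $|\bb|r^q$. If $a=\tau(t)$ and $b=\tau(t')$, then \eqref{norms} gives $\|(a+b)^{-E}(t+t')\|\le\frac a{a+b}+\frac b{a+b}=1$. So $\tau(t-t')$ is a metric. By \eqref{OSS} and properness,
\begin{equation}\label{cov}
c\,\tau(t)^D\tau(t)^{D^*}\le\cov X(t)\le C\,\tau(t)^D\tau(t)^{D^*}.
\end{equation}

For $b>0$ let $X_b$ be the part of $X$ with frequencies in $b^{E^*}\bb$. The family $(X_b)_{b>0}$ has independent increments in $b$. By the uniqueness of $F$,
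\begin{equation}\label{bands}
X_b(t)\eqd b^{-D}X_1(b^Et),\qquad (X-X_b)(t)\eqd b^{-D}(X-X_1)(b^Et).
\end{equation}
Also $\ee\|X_1(t)\|^2\le C\|t\|^2$ and $\ee\|(X-X_1)(t)\|^2\le C$.

To treat both sets at once we put
\begin{align*}
Z(t)&=X(t),&G&=D,&N&=m&&\text{for the range},\\
Z(t)&=(t,X(t)),&G&=E\oplus D,&N&=d+m&&\text{for the graph}.
\end{align*}
Then $Z$ is $(E,G)$-operator-self-similar with stationary increments. To each block of the complex Jordan form of $G$, of size $k$ and with an eigenvalue of real part $\alpha$, we attach the $k$ pairs
$$(\alpha,k-1),\ (\alpha,k-3),\ \ldots,\ (\alpha,1-k).$$
We list all pairs as $(\alpha_1,\kappa_1),\ldots,(\alpha_N,\kappa_N)$, so that $\alpha_i$ is nondecreasing and $\kappa_i$ is nonincreasing among equal $\alpha_i$. Let $\sigma_1(r)\ge\ldots\ge\sigma_N(r)$ be the singular values of $r^G$. For $r\le1$ the first $m$ of them are those of $r^D$, and \eqref{norms} gives
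\begin{equation}\label{sigmascale}
b^{a_+}\sigma_i(r)\le\sigma_i(br)\le b^{\lambda_-}\sigma_i(r),\qquad0<b\le1 .
\end{equation}

\begin{lemma}\label{singular}
As $r\to0$ we have $\sigma_i(r)\asymp r^{\alpha_i}|\log r|^{\kappa_i}$.
\end{lemma}

\begin{proof}
A similarity changes singular values by bounded factors. So it suffices to consider $e^{uJ}$ for large $|u|$, where $J$ is the nilpotent Jordan block of size $k$. Each $j\times j$ minor is a constant times a power of $u$. The largest power, $u^{j(k-j)}$, belongs to the upper right corner, and its coefficient is not zero. Indeed, $e^J$ acts as the unit shift on polynomials of degree less than $k$. If the minor vanished, some nonzero polynomial of this kind would have zeros of order $k-j$ at $0$ and $j$ at $1$. Hence the product of the $j$ largest singular values is $\asymp|u|^{j(k-j)}$, and the $j$th one is $\asymp|u|^{k+1-2j}$.
\end{proof}

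For $\rho>0$ we finally define
$$p(r)=\prod_{i=1}^N\min\{1,\rho/\sigma_i(r)\}=p^D(r)p^E(r),\qquad g(r)=r^qp(r).$$
Here $p^D$ and $p^E$ collect the singular values of $r^D$ and $r^E$, with $p^E=1$ for the range. The dependence on $\rho$ is suppressed. These functions change by bounded factors when $r$ is doubled, $p^D$ is nonincreasing, and
\begin{equation}\label{pdet}
p^D(r)\asymp\det(I+\rho^{-2}r^Dr^{D^*})^{-1/2}.
\end{equation}

\section{Sojourn times and exact Hausdorff measure}

If $q>\Lambda$, then $\int_\bb(\det\cov X(t))^{-1/2}dt<\infty$ by \eqref{cov}. In this case $X$ has a local time \cite{GH}, so its range has positive Lebesgue measure and $\rho^m$ is an exact measure function. For the range we therefore assume $q\le\Lambda$. Then, for both sets, there are unique $1\le l\le N$ and $\theta\in(0,1]$ with
$$q=\alpha_1+\ldots+\alpha_{l-1}+\theta\alpha_l .$$
We put
$$s=l-1+\theta,\qquad\kappa=\kappa_1+\ldots+\kappa_{l-1}+\theta\kappa_l .$$
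The number $s$ is the dimension given by \cite[Theorem 4.1]{Sonmez}. Let $\nu$ be the number of times that the last pair $(\alpha_N,\kappa_N)$ occurs, and let $Q=\nu\alpha_N$. We distinguish four disjoint cases.
\begin{enumerate}[label=(\alph*)]
\item $\theta=1$, and either $l=N$ or $\alpha_l<\alpha_{l+1}$.
\item $\theta=1$, $l<N$, $\alpha_l=\alpha_{l+1}$ and $\kappa_l>\kappa_{l+1}$.
\item $Z$ is the graph and $(\alpha_l,\kappa_l)=(\alpha_N,\kappa_N)$.
\item None of the above holds.
\end{enumerate}
For small $\rho$ we define
\begin{equation}\label{gauge}
h(\rho)=\rho^sL^{-\kappa}\times\begin{cases}LL_3&\text{in case (a)},\\ L_2^2&\text{in case (b)},\\ L_2^{\Lambda/Q}&\text{in case (c)},\\ L_2&\text{in case (d)}.\end{cases}
\end{equation}
In case (a) we have $s=l$ and $\kappa=0$. Our main results are the following.

\begin{theorem}\label{main}
Assume \eqref{N}. There are constants $0<c\le C<\infty$ such that, with probability one,
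$$c\,|A|\le\hh^h(Z(A))\le C\,|A|\quad\text{for all Borel sets }A\subset[0,1]^d .$$
\end{theorem}

\begin{theorem}\label{constant}
Assume \eqref{S}, which holds for every harmonizable field. There is a constant $0<c_0<\infty$ such that, with probability one,
$$\hh^h(Z(A))=c_0|A|\quad\text{for all Borel sets }A\subset\rd .$$
\end{theorem}

The next statement describes what remains without \eqref{N}. Its first part contains the dimension formulas of \cite{Sonmez} in their full generality.

\begin{prop}\label{without}
\begin{enumerate}[label=(\roman*)]
\item Without assuming \eqref{N}, the set $Z([0,1]^d)$ almost surely has finite measure for $\rho^sL^{-\kappa}$ and infinite measure for $\rho^sL^{3-\kappa}$.
\item Let $X(t_1,t_2)=B_1(t_1)+B_2(t_2)$, where $B_1,B_2$ are independent two-sided Brownian motions in $\rr^5$. This field satisfies all our assumptions except \eqref{N}, and $\hh^h(X([0,1]^2))=0$ almost surely.
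\end{enumerate}
\end{prop}

\begin{remark}
The function $h$ does not change when $E$ and $D$ are divided by the same number, so in examples we may take $E=I$.
\begin{enumerate}[label=(\roman*)]
\item For $D=HI$ we recover $\rho^{d/H}L_2$ for the range if $d<Hm$, and $\rho^{d+m-Hm}L_2^{Hm/d}$ for the graph if $d>Hm$, as in \cite{T95,XiaoGraph}. If $d=Hm$, then $\rho^mLL_3$ is exact for both sets.
\item Let $d=1$ and let $D$ be a single Jordan block with eigenvalue $H$. For $m=2$ and $\frac12<H<1$ we get $h(\rho)=\rho^{1/H}L^{1/H-2}L_2$. For $m=3$ and $H=\frac12$ we get $h(\rho)=\rho^2L^{-2}L_2^2$.
\item By Proposition \ref{without}(ii), no function of $E$ and $D$ alone is an exact measure function for all proper fields. We do not determine the measure function when \eqref{N} fails, and we do not know whether Theorem \ref{constant} holds under \eqref{N} alone.
\end{enumerate}
\end{remark}

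We need some more notation. For small $\rho$ define $r_1\le\ldots\le r_N$ by $\sigma_i(r_i)=\rho$, and let $r_{N+1}=1$. Put
$$\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
U&L&L_2&1&1\\
n&L_3&L_2&L_2&L_2\\
r_*&r_l&r_l&r_Nn^{-1/Q}&r_l
\end{array}$$
and $w=Ur_*^q$. All of these are functions of $\rho$. Lemma \ref{cases} in the Appendix shows that
\begin{equation}\label{hw}
h(\rho)\asymp nU g(r_*)=n\,w\,p(r_*).
\end{equation}

We begin with the determinant estimate. It makes no claim about the conditional covariance of an individual $X(t_j)$.

\begin{lemma}\label{det}
Assume \eqref{N}. Let $t_0=0,t_1,\ldots,t_k$ be distinct, let $\delta_j=\min_{i<j}\tau(t_j-t_i)$, and let $\Gamma$ be the covariance matrix of $(X(t_1),\ldots,X(t_k))$. Then for all $\rho>0$
$$\det(I+\rho^{-2}\Gamma)^{-1/2}\le C^k\prod_{j=1}^kp^D(\delta_j).$$
\end{lemma}

\begin{proof}
Reorder $t_1,\ldots,t_k$ so that each point is as far as possible from its predecessors, and call the new distances $\delta_1'\ge\ldots\ge\delta_k'$. The origin and the points with $\delta_j>2r$ are more than $2r$ apart. The balls of radius $r$ about the origin and the points with $\delta_j'>r$ cover all points. Thus $\#\{j:\delta_j>2r\}\le\#\{j:\delta_j'>r\}$ for every $r$, and hence $\prod p^D(\delta_j')\le C^k\prod p^D(\delta_j)$. So we may assume that $\delta_1\ge\ldots\ge\delta_k$. Then $t_0,\ldots,t_j$ are $\delta_j$-separated.

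For $e\in\mathbb Z$ let $J_e=\{j:2^e\le\delta_j<2^{e+1}\}$ and $P_e=\{0\}\cup\{j:\delta_j\ge2^e\}$. Let $\Gamma_e$ be the conditional covariance of $(2^{-eD}X(t_j))_{j\in J_e}$ given $(X(t_j))_{j\in P_{e+1}}$, and let $\mu_{e,i}$ be its eigenvalues. The matrix $\rho^2I+\Gamma$ is the covariance of the vectors $X(t_j)+\rho\xi_j$ with independent standard normal $\xi_j$. We factor its determinant by conditioning on the groups $J_e$ in decreasing order of $e$. Conditioning on the values without noise only decreases the factors. For $S\ge0$ and $0<\Gamma'\le I$ we have
$$\det(S+\Gamma')=\det\Gamma'\,\det(I+S^{1/2}\Gamma'^{-1}S^{1/2})\ge\det\Gamma'\,\det(I+S).$$
Applying this with $\Gamma'=\min\{\Gamma_e,I\}$ gives
$$\det(I+\rho^{-2}\Gamma)\ge\prod_e\Big[\det(I+\rho^{-2}2^{eD}2^{eD^*})^{\#J_e}\prod_i\min\{1,\mu_{e,i}\}\Big].$$
In view of \eqref{pdet} it remains to prove
\begin{equation}\label{logsum}
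\sum_{e,i}\log^+(\beta/\mu_{e,i})\le Ck .
\end{equation}

Fix $e$ and $y\ge1$, and put $x=2^{-e}y$. Let $O$ be the symmetric block matrix indexed by $P_e$ with blocks $B(x^E(t_i-t_j))$ for $i\ne j$ and zero diagonal blocks. Let $v=(v_j)_{j\in P_e}$ have sum zero and put $w_j=y^{-D^*}v_j$, so that $\|w_j\|\ge\|v_j\|/y$. By \eqref{OSS} and \eqref{domination},
$$\mathcal V(v):=\var\sum_j\langle v_j,2^{-eD}X(t_j)\rangle=\var\sum_j\langle w_j,X(x^Et_j)\rangle\ge2\beta\|w\|^2+\langle w,Ow\rangle .$$
At most $\beta^{-2}\|O\|_{HS}^2$ eigenvalues of $O$ are less than $-\beta$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Hence $\mathcal V(v)\ge\beta y^{-2}\|v\|^2$ on a subspace of codimension at most $\beta^{-2}\|O\|_{HS}^2$ in the space of families with sum zero.

The quadratic form of $\Gamma_e$ at $(v_j)_{j\in J_e}$ is the minimum of $\mathcal V$ over all extensions to $P_e$ with sum zero, because $X(t_0)=0$ leaves $v_0$ free. A minimizing extension can be chosen linearly. So the eigenvectors of $\Gamma_e$ with eigenvalues less than $\beta y^{-2}$ give a subspace on which $\mathcal V(v)<\beta y^{-2}\|v\|^2$ for $v\ne0$. Comparing dimensions, we obtain
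$$\#\{i:\mu_{e,i}<\beta y^{-2}\}\le C\sum_{j\in P_e}\sum_{i<j}\big\|B\big((2^{-e}y)^E(t_i-t_j)\big)\big\|^2 .$$
We integrate with respect to $2\,dy/y$ over $[1,\infty)$. For $j\ge1$ the set $\{\delta_j^{-E}(t_i-t_j):i\le j\}$ is $1$-separated and contains $0$. Lemma \ref{orbit} with $R=2^{-e}\delta_j$ therefore yields
$$\sum_i\log^+(\beta/\mu_{e,i})\le C\sum_{j:\,\delta_j\ge2^e}2^e/\delta_j .$$
Summation over $e$ proves \eqref{logsum}.
\end{proof}

For $z\in\rr^N$ and $0<R\le1$ we consider the sojourn time
$$T(z,\rho,R)=\big|\{t:\tau(t)\le R,\ \|Z(t)-z\|\le\rho\}\big| .$$

\begin{prop}\label{moments}
Assume \eqref{N}. For small $\rho$ and all $k\ge1$,
\begin{equation}\label{mom}
\|T(z,\rho,R)\|_k\le Ck\int_0^Rg(r)\,\frac{dr}r .
\end{equation}
In cases {\rm(b), (c)} and {\rm(d)} we have $\|T(z,\rho,1)\|_k\le Ch(\rho)$ for $k\le3n$.

In case {\rm(a)} let $\pi$ be the projection onto the $l$-dimensional spectral subspace of $G$ that belongs to $\alpha_1,\ldots,\alpha_l$. Then the sojourn time $T'$ of $\pi Z$ satisfies $\|T'(z,\rho,1)\|_k\le Ck\rho^lL$.
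\end{prop}

\begin{proof}
For a centered Gaussian vector $Y$ with covariance $\Gamma$ and any $y$ we have $\ee\exp(-\|Y-y\|^2/2\rho^2)\le\det(I+\rho^{-2}\Gamma)^{-1/2}$. By Lemma \ref{det}, the probability that $X(t_1),\ldots,X(t_k)$ all lie in a given ball of radius $\rho$ is thus at most $C^k\prod p^D(\delta_j)$. Hence
$$\ee\, T(z,\rho,R)^k\le C^k\int_{S^k}\prod_{j=1}^kp^D(\delta_j)\,dt_1\ldots dt_k .$$
Here $S=R^E\bb$ for the range, while for the graph $S$ is the intersection of $R^E\bb$ with a Euclidean ball of radius $\rho$. In the latter case $S\cap(t+r^E\bb)$ lies in a box with sides $2\min\{\rho,\sigma\}$, where $\sigma$ runs through the singular values of $r^E$. In both cases, therefore,
$$|\{t_j\in S:\delta_j\le r\}|\le C\min\{kr^qp^E(r),|S|\}.$$
Since $\delta_j\le2R$, a dyadic decomposition according to $\delta_j$ gives
$$\int_Sp^D(\delta_j)\,dt_j\le C\int_0^R\min\{kg(r),|S|p^D(r)\}\,\frac{dr}r$$
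uniformly in $t_1,\ldots,t_{j-1}$. Integrating out $t_k,\ldots,t_1$ proves \eqref{mom}. The second assertion follows from Lemma \ref{cases}(i) and (iii), where in case (c) we use $|S|\le C\rho^d$.

In case (a), either $\pi Z=\pi X$ is again a field satisfying \eqref{N}, or $\pi Z(t)=(\pi t,X(t))$ and only $\pi t$ is confined to a ball. The same proof gives \eqref{mom} for $T'$, with the product that defines $p$ restricted to $i\le l$. The resulting integrand equals $g(r)$ for $r\le r_l$ and is at most $C\rho^l$ for $r\ge r_l$. Its integral is at most $C\rho^lL$.
\end{proof}

For the upper bound we use sojourn times in ellipsoids. Let
$$\Sigma=\rho^2I+r_*^Gr_*^{G^*},\qquad V_\rho=\Sigma^{1/2}\bb .$$
The ellipsoid $V_\rho$ contains $\rho\bb$ and $r_*^G\bb$, and it increases with $\rho$. For $M\ge1$, the set $MV_\rho$ can be covered by $CM^N/p(r_*)$ balls of radius $\rho$. Call the sum of the values of $h$ at the diameters the \emph{cost} of a cover. By \eqref{hw},
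\begin{equation}\label{cost}
\text{every translate of $MV_\rho$ has a cover of cost at most $CM^Nnw$.}
\end{equation}
Let $\eta>0$ be a small number, to be fixed in Proposition \ref{many}. Put $H=\eta L$ in case (a) and $H=\sqrt L$ otherwise. By Lemma \ref{cases}(iv), $r_*e^H\le\rho^c$ for small $\eta$ and $\rho$. Define
$$T_\rho(M)=\big|\{t:\tau(t)\le r_*e^H,\ Z(t)\in MV_\rho\}\big| .$$

\begin{lemma}\label{trial}
Assume \eqref{N}. There are $c,C,\varepsilon>0$, not depending on $\eta$, such that for $\rho<\rho(\eta)$ and all integers $1\le k\le\varepsilon n$
$$\pp\big(T_\rho(m+2)\ge c\eta kw\big)\ge e^{-Ck}.$$
\end{lemma}

\begin{proof}
It suffices to find $T\le T_\rho(m+2)$ and $b\ge c\eta w$ with
\begin{equation}\label{PZ}
\|T\|_k\ge ckb,\qquad\|T\|_{2k}\le Ckb,
\end{equation}
for then the Paley--Zygmund inequality applied to $T^k$ gives the claim.

Let $\Sigma_E$ and $\Sigma_D$ be the blocks of $\Sigma$. Put $S=\Sigma_E^{1/2}\bb$ for the graph and $S=\rd$ for the range. Let $t_0=0$ and $t_1,\ldots,t_k\in2S$. Suppose that each $t_j$ is within $\tau$-distance $2R_j$ of an earlier point $t_i$, where $R_j\ge r_*$. We claim that
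\begin{equation}\label{joint}
\pp\big(Z(t_j)\in(m+2)V_\rho\text{ for all }j\big)\ge c^k\prod_{j=1}^k\frac{p^D(R_j)}{p^D(r_*)} .
\end{equation}
The event occurs if all coordinates of the vectors $Y_j=\Sigma_D^{-1/2}X(t_j)$ lie in $[-1,1]$. Let $\Gamma$ be the covariance of $(Y_j)_j$, so that $I+\Gamma$ is the covariance of $(Y_j+\xi_j)_j$ with independent standard normal $\xi_j$. Predicting $Y_j+\xi_j$ by $Y_i+\xi_i$, or by $0$ if $i=0$, and using \eqref{cov}, we get
$$\det(I+\Gamma)\le C^k\prod_j\frac{\det(\rho^2I+R_j^DR_j^{D^*})}{\det\Sigma_D}.$$
Now \eqref{joint} follows from Lemma \ref{box} and \eqref{pdet}.

\emph{Cases {\rm(c)} and {\rm(d)}.} By Lemma \ref{cases}(iii), $|S|\ge cnr_*^q$. If $\varepsilon$ is small, then $k$ translates of $r_*^E\bb$ cannot cover $S$. Since $S$ is connected, we can successively choose $x_0=0,x_1,\ldots,x_k\in S$ with $\min_{i<j}\tau(x_j-x_i)=r_*$. The cells $\{t:\tau(t-x_j)<r_*/2\}$, $1\le j\le k$, are disjoint and lie in $2S\cap\{\tau\le r_*e^H\}$. Let $T$ be the measure of the set of $t$ in their union for which $Z(t)\in(m+2)V_\rho$. Then $T\le Ckr_*^q$. Placing one point in each cell and using \eqref{joint} with $R_j=r_*$, we get $\ee T^k\ge k!\,(cr_*^q)^k$. This is \eqref{PZ} with $b=w$.

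\emph{Cases {\rm(a)} and {\rm(b)}.} Here $r_*=r_l$. Put $\ell=H$ in case (a) and $\ell=\frac12\log(r_{l+1}/r_l)$ in case (b). By Lemma \ref{cases}(ii), for small $\eta$ and $\rho$,
$$c\eta U\le\ell\le\min\{H,\tfrac12\log(r_{l+1}/r_l)\}.$$
Let $R=r_le^\ell$ and $b=\ell r_l^q$, and let $T$ be the measure of the set of $t\in R^E\bb$ with $Z(t)\in(m+2)V_\rho$. Cover $(m+2)V_\rho$ by $C/p(r_l)$ balls of radius $\rho$. Minkowski's inequality, \eqref{mom} and Lemma \ref{cases}(i), (ii) then give $\|T\|_{2k}\le Ckb$.

For the lower bound we let each new point branch off an earlier one, at decreasing scales. If $l>m$, let $W\subset\rd$ be the span of the $l-m$ longest axes of $r_l^E\bb$. Otherwise let $W=\{0\}$. Let $\Pi$ be the orthogonal projection onto $W^\perp\ne\{0\}$. For $20r_l\le r\le R$ put
\begin{gather*}
\mathcal K=W\cap r_l^E\bb,\qquad\mathcal K(r)=W^\perp\cap r^E\bb,\\
\mathcal N(t,r)=\mathcal K+\Pi t+\big(\mathcal K(r)\setminus\tfrac12\mathcal K(r)\big).
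\end{gather*}
These sets have three properties.

First, $r/2\le\tau\le r$ on $\mathcal K(r)\setminus\frac12\mathcal K(r)$ and $\tau\le r_l$ on $\mathcal K$. Hence
\begin{equation}\label{shell}
r/4\le\tau(t'-t)\le2r\qquad\text{for }t\in\mathcal K+W^\perp,\ t'\in\mathcal N(t,r).
\end{equation}

Second, by interlacing, the volume of a central $j$-dimensional section of an ellipsoid is at least a constant times the product of its $j$ shortest axes. Since $r_l\le r\le r_{l+1}$, this gives
\begin{equation}\label{volume}
|\mathcal N(t,r)|\ge c\,r^q\prod_{m<i\le l}\frac{\sigma_i(r_l)}{\sigma_i(r)}=c\,r^q\,\frac{p^E(r)}{p^E(r_l)} .
\end{equation}

Third, consider the graph and let $y\in\mathcal K(r)$. The convex set $r^E\bb$ contains $\pm y$ and $W\cap\rho\bb$. So it contains a ball of dimension $\dim W+1$ and radius $\min\{\|y\|,\rho\}/\sqrt2$. This radius is at most $\sigma_{l+1}(r)$, and $\sigma_{l+1}(r)\le\rho e^{-\lambda_-\ell}$ by \eqref{sigmascale}. As $\ell\ge cL_2$, for small $\rho$ we obtain
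\begin{equation}\label{drift}
\|y\|\le\rho/n .
\end{equation}

There are at least $c\ell$ numbers $r_l20^i\le R/4$ with $i\ge1$. If $\varepsilon$ and $\rho$ are small, we can split them into $k$ consecutive nonempty groups $\mathcal R_1>\ldots>\mathcal R_k$ of at least $c\ell/k$ elements each. Call $(t_1,\ldots,t_k)$ admissible if for every $j$ there are a parent $i<j$ and a scale $R_j\in\mathcal R_j$ with $t_j\in\mathcal N(t_i,R_j)$, where $t_0=0$. By \eqref{shell} and \eqref{drift}, all points of an admissible tuple lie in $R^E\bb\cap2S$.

By induction, $t_0,\ldots,t_j$ are $R_j/4$-separated, and $t_j$ and its parent form the unique closest pair among them. Indeed, this pair has distance at most $2R_j$, while every other pair has distance at least $R_{j-1}/4-2R_j\ge3R_j$. So an admissible tuple determines its parents and, by \eqref{shell}, its scales. Moreover, a set of $k$ points has at most $2^k$ admissible orderings, since at each stage the last point belongs to the closest pair. Using symmetry, \eqref{joint}, \eqref{volume} and the $j$ possible parents of $t_j$, we find
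$$\ee T^k\ge\frac{k!}{2^k}\prod_{j=1}^k\Big(cj\sum_{r\in\mathcal R_j}\frac{g(r)}{p(r_l)}\Big)\ge(k!)^2\Big(\frac{c\,\ell r_l^q}k\Big)^k\ge(ckb)^k .$$
Here we used that $g(r)\asymp g(r_l)$ on $[r_l,r_{l+1}]$. This proves \eqref{PZ}.
\end{proof}

For a large integer $u$ let $\mathcal I_u=\{e^{-j}:j\in\mathbb N,\ u\le j\le u^2\}$ and $n_u=n(e^{-u})$. Note that $n_u\le n\le2n_u$ on $\mathcal I_u$.

\begin{prop}\label{many}
Assume \eqref{N}. One can choose $\eta$ and $a>0$ such that for all large $u$
\begin{align}
\pp\big(T_\rho(m+4)<anw\text{ for all }\rho\in\mathcal I_u\big)&\le n_u^{-3},\label{first}\\
\pp\big(T_\rho(m+4)<aw\text{ for all }\rho\in\mathcal I_u\big)&\le u^{-10}.\label{second}
\end{align}
\end{prop}

\begin{proof}
Let $b_\pm=e^{\pm KH}/r_*$ and $X^\rho=X_{b_+}-X_{b_-}$. If $\tau(t)\le r_*e^H$, then \eqref{bands} and \eqref{norms} give
$$\ee\|r_*^{-D}(X-X^\rho)(t)\|^2\le Ce^{-2\lambda_-KH}+Ce^{2\lambda_+KH-2(K-1)H}\le Ce^{-(q+2)H},$$
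provided that the constant $K$ is large, depending only on $E$ and $D$. So the set of those $t$ for which $\tau(t)\le r_*e^H$ and $(X-X^\rho)(t)\notin r_*^D\bb$ has expected measure at most $Cr_*^qe^{-2H}$. Outside an event of probability $Ce^{-H}$, its measure is at most $we^{-H}$. Define $\widetilde T_\rho$ like $T_\rho$, with $X^\rho$ in place of $X$. Outside the same event,
$$T_\rho(m+2)-we^{-H}\le\widetilde T_\rho(m+3)\le T_\rho(m+4)+we^{-H}.$$

Choose $\rho_1=e^{-u}>\rho_2>\ldots>\rho_J$ in $\mathcal I_u$ by the rule
$$L(\rho_{i+1})=\lceil L(\rho_i)+3a_+KH(\rho_i)\rceil ,$$
with $J$ maximal. For small $\eta$ and large $u$ we have $H(\rho_{i+1})\le2H(\rho_i)$. Lemma \ref{cases}(iv) then shows that $b_+(\rho_i)\le b_-(\rho_{i+1})$, so the fields $X^{\rho_i}$ are independent. Further, $J\ge c\eta^{-1}\log u$ in case (a) and $J\ge cu$ otherwise, and $H\ge\sqrt u$ on $\mathcal I_u$. Combining this with Lemma \ref{trial}, we get for $1\le k\le\varepsilon n_u$
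$$\pp\big(T_{\rho_i}(m+4)<c\eta kw(\rho_i)\text{ for all }i\big)\le\exp\big(-\tfrac12Je^{-Ck}\big)+Cu^2e^{-\sqrt u},$$
where $c$ and $C$ do not depend on $\eta$. Taking $k=1$ and $\eta$ small enough proves \eqref{second}. In every case $J\ge ce^{n_u}$. Taking $k=\lfloor\varepsilon'n_u\rfloor$ with a small $\varepsilon'>0$ makes the first term at most $\exp(-ce^{n_u/2})$, which proves \eqref{first}.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
We start with the lower bound. We use the density theorem of Rogers and Taylor \cite{RT} in the following form. Let $h$ be increasing with $h(2\rho)\le Ch(\rho)$, and let $\mu$ be a finite Borel measure with
\begin{equation}\label{density}
\limsup_{\rho\to0}\frac{\mu(x+\rho\bb)}{h(\rho)}\le b\quad\text{for $\mu$-almost all }x .
\end{equation}
Then $\hh^h\ge cb^{-1}\mu$ on compact sets.

Let $I$ be a cube of diameter at most one, and let $\mu$ be the image under $Z$ of Lebesgue measure on $I$. For $t\in I$, stationarity of the increments shows that $\mu(Z(t)+\rho\bb)$ is dominated by a copy of $T(0,\rho,1)$. In cases (b), (c) and (d), Proposition \ref{moments} with $k=\lceil2n\rceil$ gives
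$$\pp\big(T(0,\rho,1)>Ch(\rho)\big)\le e^{-2n}=L^{-2}.$$
The Borel--Cantelli lemma along $\rho=2^{-j}$ and Fubini's theorem show that \eqref{density} holds almost surely, with a deterministic $b$.

In case (a) the sequence $2^{-j}$ is too dense for this argument. Since $\pi$ does not increase Hausdorff measure, we may instead let $\mu$ be the image of Lebesgue measure on $I$ under $\pi Z$. It is a measure on $\rr^l$. Put $\rho_j=\exp(-e^j)$, $b_j=C_1e^j\log j$ and
\begin{align*}
\mathcal B_j&=\{x:\mu(x+\rho_j\bb)>b_j\rho_j^l\},\\
\mathcal B_j^*&=\{x:\mu(x+\rho\bb)>2C_2b_j\rho^l\text{ for some }\rho\in[\rho_j,1]\}.
\end{align*}
Here $C_2$ is such that a ball of radius $\rho\ge\rho_j$ in $\rr^l$ can be covered by $C_2(\rho/\rho_j)^l$ sets of diameter at most $\rho_j$. If $C_1$ is large, Proposition \ref{moments} with $k=\lceil2\log j\rceil$ gives $\ee\mu(\mathcal B_j)\le j^{-2}$.

A set of diameter at most $\rho_j$ which is not contained in $\mathcal B_j$ has mass at most $b_j\rho_j^l$. Hence $\mu((x+\rho\bb)\setminus\mathcal B_j)\le C_2b_j\rho^l$ for $\rho\ge\rho_j$. So each $x\in\mathcal B_j^*$ is the center of a ball which has at least half of its mass in $\mathcal B_j$. By the Besicovitch covering theorem \cite[Theorem 2.7]{Mattila}, $\mu(\mathcal B_j^*)\le C\mu(\mathcal B_j)$. Thus almost surely $\sum_j\mu(\mathcal B_j^*)<\infty$, and $\mu$-almost every $x$ lies in only finitely many $\mathcal B_j^*$. As $b_j\rho^l\le Ch(\rho)$ for $\rho_j\le\rho\le\rho_{j-1}$, we again obtain \eqref{density}.

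In all cases it follows that almost surely $\hh^h(Z(A))\ge c|A|$ for all compact $A\subset I$, and hence for all Borel $A\subset I$. Covering the given bounded set by finitely many cubes $I$ completes the proof of the lower bound.

We turn to the upper bound. Let $I$ be any cube and $I'$ the concentric cube of twice the side length. Now let $\mu$ be the image under $Z$ of Lebesgue measure on $I'$. Put $V'_\rho=(m+4)V_\rho$. For large $u$ define
\begin{align*}
\mathcal G_1&=\{x:\mu(x+3V'_\rho)\ge anw\text{ for some }\rho\in\mathcal I_u\},\\
\mathcal G_2&=\{x\notin\mathcal G_1:\mu(x+2V'_\rho)\ge aw\text{ for some }\rho\in\mathcal I_{u^2}\}.
\end{align*}
We cover $Z(I)$ in three steps.

\emph{Step 1.} Among the ellipsoids $x+3V'_\rho$ which satisfy the inequality defining $\mathcal G_1$, choose a maximal disjoint family, starting with the largest $\rho$. Since the $V'_\rho$ are nested, the concentric ellipsoids $x+6V'_\rho$ of this family cover $\mathcal G_1$. By \eqref{cost} and disjointness, $\mathcal G_1$ has a cover of cost at most $C\mu(\rr^N)=C'|I|$, where $C'$ does not depend on $I$ or $u$.

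\emph{Step 2.} In the same way we choose disjoint ellipsoids $x_i+2V'_{\rho_i}$ for $\mathcal G_2$. This gives a cover of cost at most $Cn_u\sum_i\mu(x_i+2V'_{\rho_i})$. If $y\in x_i+2V'_{\rho_i}$ and $\rho\in\mathcal I_u$, then $y+V'_\rho\subset x_i+3V'_\rho$. Since $x_i\notin\mathcal G_1$, all the chosen ellipsoids lie in
$$\mathcal B=\{y:\mu(y+V'_\rho)<anw\text{ for all }\rho\in\mathcal I_u\}.$$
By \eqref{first}, $\pp(Z(t)\in\mathcal B)\le n_u^{-3}$ for all $t\in I'$ at distance at least $e^{-cu}$ from the boundary. So the cost is at most $Cn_u\mu(\mathcal B)$, and the expectation of this bound tends to zero as $u\to\infty$.

\emph{Step 3.} Let $\rho_0=\exp(-2u^4)$ and $r=r_*(\rho_0)$. Cover $I$ by $O(r^{-q})$ cells $t_i+r^E\bb$ with $t_i\in I$, and put
$$M_i=\sup_{\tau(t-t_i)\le r}\|r^{-G}(Z(t)-Z(t_i))\| .$$
Each $M_i$ has the law of $\sup_\bb\|Z\|$, whose moments are all finite by Fernique's theorem. Call a cell bad if $M_i>u$, or if $\mu(Z(t_i)+V'_\rho)<aw$ for all $\rho\in\mathcal I_{u^2}$. By \eqref{second}, a cell is bad with probability at most $2u^{-20}$.

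By Lemma \ref{cases}(iv) and \eqref{norms}, $u\,r^G\bb\subset V'_\rho$ for all $\rho\in\mathcal I_{u^2}$. If $t$ lies in a cell which is not bad, then $Z(t_i)+V'_\rho\subset Z(t)+2V'_\rho$ for these $\rho$, and so $Z(t)\in\mathcal G_1\cup\mathcal G_2$. The image of a bad cell lies in $Z(t_i)+(1+M_i)V_{\rho_0}$. By \eqref{cost} it has a cover of cost at most $C(1+M_i)^Nr^qu^5$. By the Cauchy--Schwarz inequality, the expected sum of these bounds over the bad cells is $O(u^5u^{-10})$.

Altogether $Z(I)$ has a cover by balls of radius at most $e^{-u}$ whose cost is at most $C'|I|+Y_u$, where $\ee Y_u\to0$. Fatou's lemma gives $\hh^h(Z(I))\le C'|I|$ almost surely. This holds simultaneously for all dyadic cubes, hence for all open sets, and by outer regularity for all Borel sets in $\rd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $\omega(A)=\hh^h(Z(A))$. The Hausdorff measure may be taken with respect to the original norms, since the argument uses only the bounds just proved and the locality of $\omega$.

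We use a test function argument, as in proofs of strong local nondeterminism such as \cite{LuanXiao}. Let $\gamma\in C_c^\infty(\rd;\rmm)$ with $\gamma(0)=0$, and put $\|\gamma\|_*^2=\int\|\hat\gamma(\xi)\|^2(1+\|\xi\|)^{k_0}d\xi$. Fourier inversion, the Cauchy--Schwarz inequality and \eqref{S} give
\begin{equation}\label{test}
\Big|\sum_j\langle v_j,\gamma(t_j)\rangle\Big|\le C\|\gamma\|_*\Big\|\sum_j\langle v_j,X(t_j)\rangle\Big\|_2 .
\end{equation}

We first show that $\omega$ is a Borel measure. Let $I,J$ be disjoint closed cubes. For the graph, $Z(I)\cap Z(J)$ is empty. For the range, $X(J)$ is a Lebesgue null set, because $\rho^m=o(h(\rho))$. If $t\in I\setminus\{0\}$, then \eqref{test} with $\gamma$ supported near $t$ shows that $X(t)$ has a nondegenerate conditional law given $X|_J$. Hence $\{t\in I:X(t)\in X(J)\}$ is almost surely a null set, and the upper bound gives $\hh^h(X(I)\cap X(J))=0$. Applying this to all pairs of disjoint closed dyadic cubes, we see that the outer measure $\omega$ is additive on sets at positive distance. So it is a Borel measure.

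By the upper bound and Lebesgue's differentiation theorem, $\omega$ has the bounded density
$$\vartheta(t)=\limsup_{k\to\infty}k^d\omega(t+[0,1/k]^d).$$
The map $\vartheta$ is jointly measurable, because $\hh^h$ is a Borel function on the space of compact sets. The law of $\vartheta(t)$ does not depend on $t$. Let $\mathcal L_r\subset L^2(\pp)$ be the closed span of the coordinates of $X(t)$, $\tau(t)\le r$. Then $\vartheta(0)$ is measurable with respect to $\bigcap_r\sigma(\mathcal L_r)$, and it suffices to show that this $\sigma$-field is trivial. Indeed, Fubini's theorem then gives $\vartheta=c_0$ almost everywhere, and $c_0>0$ by Theorem \ref{main}.

Let $\zeta$ be a coordinate of some $X_b(x)$. The function $\gamma(t)=\ee[\zeta X(t)]$ is smooth and vanishes at $0$. Take $\chi\in C_c^\infty(\rd)$ equal to one on $\bb$, and put $\gamma_r(t)=\chi(t)r^{-D}\gamma(r^Et)$. By \eqref{norms}, $\|\gamma_r\|_*=O(r^{1-\lambda_+})$ as $r\to0$. If $Y=\sum_j\langle v_j,X(t_j)\rangle$ with $\tau(t_j)\le r$, then \eqref{test} and \eqref{OSS} give
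$$|\ee[\zeta Y]|=\Big|\sum_j\langle r^{D^*}v_j,\gamma_r(r^{-E}t_j)\rangle\Big|\le C\|\gamma_r\|_*\|Y\|_2 .$$
So $\bigcap_r\mathcal L_r$ is orthogonal to $\zeta$. Letting $b\to\infty$ shows that $\bigcap_r\mathcal L_r=\{0\}$. Thus the projections $P_r$ onto $\mathcal L_r$ tend strongly to zero. For every $Y$ in the Gaussian space of $X$ it follows that
$$\ee[e^Y\mid\sigma(\mathcal L_r)]=\exp\big(P_rY+\tfrac12\|Y-P_rY\|_2^2\big)\to\ee e^Y .$$
Since these exponentials span a dense subspace of $L^2(\sigma(X))$, the $\sigma$-field is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{without}]
(i) Cover the cube by $O(r_l^{-q})$ translates of $r_l^E\bb$. With $M_i$ defined as in Step 3 for $r=r_l$, the image of each translate is covered by $C(1+M_i)^N/p(r_l)$ balls of radius $\rho$. The expected total number of balls is $O(1/g(r_l))=O(\rho^{-s}L^\kappa)$, and Fatou's lemma gives the first claim.

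For $k=1$, Lemma \ref{det} follows from \eqref{cov} without \eqref{N}. So $\ee T(0,\rho,1)\le C\rho^sL^{1-\kappa}$ by \eqref{mom} and Lemma \ref{cases}(i). Summing over $\rho=2^{-j}$ shows that $T(0,\rho,1)=o(\rho^sL^{3-\kappa})$ almost surely. The density theorem gives the second claim.

(ii) The field is proper and satisfies \eqref{OSS} with $E=\frac32I$ and $D=\frac34I$. Its spectral measure is carried by the coordinate axes. We are in case (d), with $h(\rho)=\rho^4L_2$ and $w=\rho^4$. With probability at least $e^{-Ck}$, both Brownian motions stay in $\frac\rho2\bb$ during $[-k\rho^2,k\rho^2]$. So the conclusion of Lemma \ref{trial} holds with $k^2w$ in place of $kw$. The proof of Proposition \ref{many} uses \eqref{N} only through that lemma. It now gives \eqref{second}, and \eqref{first} with the threshold $an^2w$.

Repeat Steps 1--3 with this threshold and with the function $nh$ in place of $h$. The bound in Step 1 is unchanged, the expected cost in Step 2 is $O(n_u^2n_u^{-3})$, and the bound in Step 3 remains valid. Hence the range has finite measure for $\rho^4L_2^2$, and therefore measure zero for $h$.
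\end{proof}

\appendix
\section{}

\begin{lemma}\label{cases}
For small $\rho$ the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $g(r_l)\asymp\rho^sL^{-\kappa}$ and $h(\rho)\asymp nUg(r_*)$. Moreover
$$\int_0^{r_*}g(r)\frac{dr}r\le Cg(r_*),\qquad\int_0^1g(r)\frac{dr}r\le CUg(r_l).$$
\item In cases {\rm(a)} and {\rm(b)}, $\log(r_{l+1}/r_l)\asymp U$, and $g(r)\asymp g(r_l)$ on $[r_l,r_{l+1}]$.
\item For the graph in cases {\rm(c)} and {\rm(d)}, $\prod_{i>m}\max\{\rho,\sigma_i(r_*)\}\ge cnr_*^q$. In case {\rm(c)},
$$\int_0^1\min\{ng(r),\rho^dp^D(r)\}\,\frac{dr}r\le Ch(\rho).$$
\item $r_*(\rho')\le(\rho'/\rho)^{1/a_+}r_*(\rho)$ for $\rho'\le\rho$, and $r_*(\rho)\le\rho^{1/a_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_j=\alpha_1+\ldots+\alpha_j$ and $K_j=\kappa_1+\ldots+\kappa_j$, and put $r_0=0$. By Lemma \ref{singular}, $r_i\asymp(\rho L^{-\kappa_i})^{1/\alpha_i}$ for $1\le i\le N$. Since $K_0=K_N=0$, we get for $0\le j\le N$
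\begin{equation}\label{piecewise}
g(r)\asymp\rho^jr^{q-A_j}L^{-K_j},\qquad r_j<r\le r_{j+1}.
\end{equation}
The exponent $q-A_j$ is positive for $j<l$ and negative for $j>l$. For $j=l$ it is zero if $\theta=1$ and negative otherwise. If $\theta=1$, then $\log(r_{l+1}/r_l)$ is of order $L$ in case (a), of order $L_2$ in case (b), and bounded in the other cases. Also $g(r_l)\asymp\rho^{l-1}r_l^{\theta\alpha_l}L^{-K_{l-1}}\asymp\rho^sL^{-\kappa}$. This proves (i) and (ii), except for the formula for $h$ in case (c).

In case (c) we have $r_{N-\nu+1}\asymp r_l\asymp r_N$ and $r_N/r_{N-\nu}\ge L^c$. Thus $r_m\le r_{N-\nu}\le r_*\le r_{N-\nu+1}$. Since $q-A_{N-\nu}=Q-\Lambda$, formula \eqref{piecewise} gives $ng(r_*)\asymp n^{\Lambda/Q}g(r_l)\asymp h(\rho)$. Further, $\sigma_i(r_*)\asymp\rho n^{-1/\nu}$ for the last $\nu$ indices, and $\sigma_i(r_*)\ge\rho$ for the others. This gives the first claim of (iii) in case (c), and also $\rho^dp^D(r_*)\asymp ng(r_*)$. The integral in (iii) is estimated by splitting it at $r_*$ and using $p^D(r)=\rho^mr^{-\Lambda}$ for $r\ge r_*$.

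For the graph in case (d), the pairs with indices $l$ and $N$ differ. So $\rho/\sigma_N(r_l)\ge cL\ge n$, which proves the remaining part of (iii). Finally, (iv) follows from \eqref{sigmascale}, because $n$ increases as $\rho$ decreases.
\end{proof}

\begin{lemma}\label{orbit}
Let $B$ be a continuous square integrable matrix function on $\rd$ whose Fourier transform has compact support. Let $P\ni0$ be a finite set whose points have mutual $\tau$-distances at least one. Then for $R\ge1$
$$\int_R^\infty\sum_{t\in P\setminus\{0\}}\|B(x^Et)\|^2\,\frac{dx}x\le\frac CR,$$
where $C$ does not depend on $P$ or $R$.
\end{lemma}

\begin{proof}
Since $\{\tau<1\}$ is the open unit ball, $P$ is also $1$-separated in the Euclidean norm. It suffices to bound the integral over $[R,2R]$. We have $B=B*\varphi$ for a Schwartz function $\varphi$, so that
$$\|B(z)\|^2\le C\int_\rd\|B(y)\|^2(1+\|z-y\|)^{-d-1}dy .$$
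Fix $y$ and put $\gamma(x)=x^{-E}y$. By \eqref{norms}, $\|x^Et-y\|\ge R\|t-\gamma(x)\|$ for $x\geq R$. It is therefore enough to show, uniformly in $y$, that
$$\int_R^{2R}\sum_{t\in P\setminus\{0\}}\big(1+R\|t-\gamma(x)\|\big)^{-d-1}\,\frac{dx}x\le\frac CR .$$
By separation, the terms with $\|t-\gamma(x)\|\ge\frac12$ sum to at most $CR^{-d-1}$. Let $a=\|\gamma(R)\|$. If $a\le\frac12$, there are no other terms. Otherwise the curve $\gamma([R,2R])$ has length at most $Ca$, so at most $Ca$ points of $P$ come within distance $\frac12$ of it. On $[R,2R]$ we have
$$-x\frac d{dx}\|\gamma(x)\|=\frac{\langle E\gamma(x),\gamma(x)\rangle}{\|\gamma(x)\|}\ge\|\gamma(x)\|\ge2^{-a_+}a .$$
Since $\|t-\gamma(x)\|\ge\big|\|t\|-\|\gamma(x)\|\big|$, each of these points contributes at most $C/(Ra)$ to the integral.
\end{proof}

\begin{lemma}\label{box}
If $Y$ is a centered Gaussian vector in $\rr^M$ with covariance $\Gamma$, then $\pp(\max_i|Y_i|\le1)\ge c^M\det(I+\Gamma)^{-1/2}$ for an absolute constant $c>0$.
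\end{lemma}

\begin{proof}
Let $\widetilde\pp$ have density $\det(I+\Gamma)^{1/2}e^{-\|Y\|^2/2}$ with respect to $\pp$. Under $\widetilde\pp$, the vector $Y$ is centered Gaussian with covariance $\Gamma(I+\Gamma)^{-1}\le I$. \v Sid\'ak's inequality \cite{Sidak} gives
$$\widetilde\pp(\max_i|Y_i|\le1)\ge\prod_i\widetilde\pp(|Y_i|\le1)\ge c^M .$$
The claim follows because the density is at most $\det(I+\Gamma)^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} H. Bierm\'e, M. M. Meerschaert and H.-P. Scheffler, Operator scaling stable random fields, \emph{Stochastic Process. Appl.} 117 (2007), 312--332.

\bibitem{CT} Z. Ciesielski and S. J. Taylor, First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path, \emph{Trans. Amer. Math. Soc.} 103 (1962), 434--450.

\bibitem{GH} D. Geman and J. Horowitz, Occupation densities, \emph{Ann. Probab.} 8 (1980), 1--67.

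\bibitem{HLX} Y. Hakiki, C. Y. Lee and Y. Xiao, Polarity of points for Gaussian random fields in critical dimension, arXiv:2604.08129.

\bibitem{KS} P. Kern and E. S\"onmez, On the carrying dimension of occupation measures for self-affine random fields, arXiv:1705.05676.

\bibitem{KW} P. Kern and L. Wedrich, On exact Hausdorff measure functions of operator semistable L\'evy processes, arXiv:1609.09657.

\bibitem{Lee} C. Y. Lee, The Hausdorff measure of the range and level sets of Gaussian random fields with sectorial local nondeterminism, arXiv:2012.03524.

\bibitem{LiXiao} Y. Li and Y. Xiao, Multivariate operator-self-similar random fields, \emph{Stochastic Process. Appl.} 121 (2011), 1178--1200.

\bibitem{LuanXiao} N. Luan and Y. Xiao, Spectral conditions for strong local nondeterminism and exact Hausdorff measure of ranges of Gaussian random fields, \emph{J. Fourier Anal. Appl.} 18 (2012), 118--145.

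\bibitem{MasonXiao} J. D. Mason and Y. Xiao, Sample path properties of operator-self-similar Gaussian random fields, \emph{Theory Probab. Appl.} 46 (2002), 58--78.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{NiChen} W. Ni and Z. Chen, Hausdorff measure of the range of space-time anisotropic Gaussian random fields, \emph{J. Theoret. Probab.} 34 (2021).

\bibitem{PT} W. E. Pruitt and S. J. Taylor, Sample path properties of processes with stable components, \emph{Z. Wahrsch. Verw. Gebiete} 12 (1969), 267--289.

\bibitem{Ray} D. Ray, Sojourn times and the exact Hausdorff measure of the sample path for planar Brownian motion, \emph{Trans. Amer. Math. Soc.} 106 (1963), 436--444.

\bibitem{RT} C. A. Rogers and S. J. Taylor, Functions continuous and singular with respect to a Hausdorff measure, \emph{Mathematika} 8 (1961), 1--31.

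\bibitem{Sidak} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, \emph{J. Amer. Statist. Assoc.} 62 (1967), 626--633.

\bibitem{Sonmez} E. S\"onmez, The Hausdorff dimension of multivariate operator-self-similar Gaussian random fields, arXiv:1511.09311.

\bibitem{Sonmez2} E. S\"onmez, Fractal behavior of multivariate operator-self-similar stable random fields, arXiv:1602.01282.

\bibitem{T95} M. Talagrand, Hausdorff measure of trajectories of multiparameter fractional Brownian motion, \emph{Ann. Probab.} 23 (1995), 767--775.

\bibitem{T98} M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion, \emph{Probab. Theory Related Fields} 112 (1998), 545--563.

\bibitem{Taylor} S. J. Taylor, The exact Hausdorff measure of the sample path for planar Brownian motion, \emph{Proc. Cambridge Philos. Soc.} 60 (1964), 253--258.

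\bibitem{XiaoGraph} Y. Xiao, Hausdorff measure of the graph of fractional Brownian motion, \emph{Math. Proc. Cambridge Philos. Soc.} 122 (1997), 565--576.

\bibitem{Yaglom} A. M. Yaglom, Some classes of random fields in $n$-dimensional space, related to stationary random processes, \emph{Theory Probab. Appl.} 2 (1957), 273--320.

\end{thebibliography}

\end{document}
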